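\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Id}{\mathrm{Id}}

\title{\textbf{Pl\"ucker Matrices and Concurrent Lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Ponce, Sturmfels and Trager found minimal generators and a squarefree
initial ideal for the prime ideal of $n$ concurrent lines in $\PP^3$.
Their argument depends on machine computations for up to seven lines.
We prove their full theorem by hand, for all $n$ at once. The leading
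terms are read off from products of $4 \times 4$-matrices. A limit under
a diagonal one-parameter group then shows that none is missing.
\end{abstract}

\section{Introduction}

When several cameras observe one point, their viewing rays pass through
that point. The equations of multi-view geometry therefore come from the
{\em concurrent lines variety} $V_n \subset (\PP^5)^n$, whose points are
the $n$-tuples of lines in $\PP^3$ with a common point. Ponce, Sturmfels
and Trager \cite{PST} used this variety to extend the multi-view ideals of
\cite{AST} beyond pinhole cameras. It has since become a building block for
the incidence varieties of lines that arise in particle physics~\cite{HMPS}.

The main result of \cite{PST}, Theorem 3.1 there, lists minimal generators
for the prime ideal $I_n$ of $V_n$ and describes its reduced Gr\"obner basis.
The proof begins with a prime decomposition for $n=3$, found with
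{\tt Macaulay2}. It continues with a machine check of the Gr\"obner property
for $n \leq 7$, where the last case has $728$ polynomials in $42$ unknowns.
An argument with S-pairs then covers larger $n$. We know of no other proof
of the whole theorem.

Two other lines of work concern the same variety. For $n \geq 3$, the cone
over $V_n$ is one of the two components of the nullcone of the orthogonal
group ${\rm O}(6)$ acting on $n$ vectors; see \cite{KS}. Hochster, Jeffries,
Pandey and Singh \cite{HJPS} describe the primes of such components in every
even dimension, and they use principal radical systems to show that these are
Cohen--Macaulay. Closer to our method, Escobar and Knutson \cite{EK} compute
the classes of $V_n$ in cohomology and $K$-theory. They break the diagonal of
$(\PP^3)^n$ into products of coordinate subspaces, a degeneration that is also
studied in~\cite{CS}.

This note gives a short proof of the theorem that needs no computer, no
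reduction of S-pairs and no induction on $n$. We take the list of leading
monomials from the computations in \cite{PST}, and we take the chains of
coordinate subspaces from \cite[Theorem 4.2]{EK}, but we rely on no result of
either paper. The strategy of matching a squarefree monomial ideal with the
pieces of a degeneration is familiar from \cite{AST, KM}. Our contribution is
to find those monomials as leading terms in two matrix products, and to show
directly that the chains leave room for no others.

The note is arranged as follows. Section \ref{sec2} recalls two classical
identities for Pl\"ucker matrices and the equations of the lines that meet a
coordinate subspace. In Section \ref{sec3} we state the result
(Theorem \ref{thm:main}) and derive it from three lemmas. Section \ref{sec4}
records a by-product: a decomposition of the initial ideal, which recovers the
multidegree formula of~\cite{EK}. The proof of the theorem uses only basic facts
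on Gr\"obner bases, as taught in \cite{CLO}.

\section{Lines and Matrices}
\label{sec2}

We work over $\CC$. The standard basis of $\CC^4$ is $e_0,e_1,e_2,e_3$, and
the rows and columns of $4 \times 4$-matrices are numbered from $0$ to $3$.

\subsection{Two Identities}

The line spanned by $x,y \in \CC^4$ has the Pl\"ucker vector $p = x \wedge y$,
with coordinates $p_{ab} = x_a y_b - x_b y_a$. Following \cite{PST}, we attach
two matrices to any vector $p \in \wedge^2 \CC^4$:
\begin{equation}
\label{eq:P}
P = \begin{bmatrix}
0 & p_{23} & -p_{13} & p_{12} \\
-p_{23} & 0 & p_{03} & -p_{02} \\
p_{13} & -p_{03} & 0 & p_{01} \\
-p_{12} & p_{02} & -p_{01} & 0
\end{bmatrix}, \qquad
P^* = \begin{bmatrix}
0 & p_{01} & p_{02} & p_{03} \\
-p_{01} & 0 & p_{12} & p_{13} \\
-p_{02} & -p_{12} & 0 & p_{23} \\
-p_{03} & -p_{13} & -p_{23} & 0
\end{bmatrix}.
\end{equation}
For $p = x \wedge y$ we have $P^* = xy^T - yx^T$ and $Px = 0$. Vectors $q,r$
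give matrices $Q,Q^*,R,R^*$ in the same way. Multiplying out, we find
$PP^* = P^*P = -(p_{01}p_{23} - p_{02}p_{13} + p_{03}p_{12})\,\Id$.
Polarization turns this into the {\em Clifford relation}
\begin{equation}
\label{eq:clifford}
PQ^* + QP^* \,\,=\,\, P^*Q + Q^*P \,\,=\,\, \tfrac12 \tr(PQ^*)\, \Id .
\end{equation}

The second identity makes explicit a factorization noted in
\cite[Remark 3.2]{PST}:
\begin{equation}
\label{eq:minors}
\det(v,\,Pu,\,Qu,\,Ru) \,\,=\,\, -(u^Tv) \cdot u^T PQ^*R\, u
\qquad \hbox{for all } u,v \in \CC^4.
\end{equation}
To see this, put $f = Pu$, $g = Ru$ and
$\kappa = \sum_{a<b} Q_{ab}\, e_a \wedge e_b$. Contraction with $u$ kills $f$
and $g$, by skew-symmetry, and it sends $\kappa$ to $-Qu$. Contracting
$v \wedge f \wedge g \wedge \kappa \in \wedge^5 \CC^4 = 0$ therefore gives
$v \wedge f \wedge Qu \wedge g = (u^Tv)\, f \wedge g \wedge \kappa$.
By \eqref{eq:P}, the coefficient of $e_0 \wedge e_1 \wedge e_2 \wedge e_3$ in
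$f \wedge g \wedge \kappa$ is $f^TQ^*g = -u^TPQ^*Ru$. This proves
\eqref{eq:minors}.

\subsection{Lines Meeting a Coordinate Subspace}

For $0 \leq b \leq c \leq 3$, let $E_{bc}$ be the span of $e_b,\ldots,e_c$.
The cone over the set of lines that meet $\PP(E_{bc})$ is
$X_{bc} = \{\, \xi \wedge y : \xi \in E_{bc},\, y \in \CC^4 \}$.
Its prime ideal has the following generators:
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l||c|l}
X_{00} & p_{12},\ p_{13},\ p_{23} &
X_{01} & p_{23},\ \ \underline{p_{03}p_{12}} - p_{02}p_{13} \\
X_{11} & p_{02},\ p_{03},\ p_{23} &
X_{12} & p_{03},\ \ \underline{p_{02}p_{13}} - p_{01}p_{23} \\
X_{22} & p_{01},\ p_{03},\ p_{13} &
X_{23} & p_{01},\ \ \underline{p_{03}p_{12}} - p_{02}p_{13} \\
X_{33} & p_{01},\ p_{02},\ p_{12} &
X_{02},X_{13},X_{03} & \underline{p_{03}p_{12}} - p_{02}p_{13} + p_{01}p_{23}
\end{array}
\end{equation}
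Indeed, $X_{bb}$ is a coordinate subspace. A line meets a coordinate line when
the complementary Pl\"ucker coordinate is zero, and on that hyperplane the
Pl\"ucker quadric becomes an irreducible binomial. Finally, every line meets every
plane. We have underlined the leading terms for the reverse lexicographic order
with $p_{01} > p_{02} > p_{03} > p_{12} > p_{13} > p_{23}$.

\section{The Concurrent Lines Ideal}
\label{sec3}

Fix $n \geq 2$. We write $[ab]_i$ for the coordinate $p_{ab}$ of the $i$-th line,
and $P_i,P_i^*$ for its matrices \eqref{eq:P}. The polynomial ring in these $6n$
unknowns is graded by $\ZZ^n$. The prime ideal $I_n$ of $V_n$ consists of the
polynomials $f$ such that
\begin{equation}
\label{eq:param}
f(x \wedge y_1, \ldots, x \wedge y_n) \,=\, 0
\qquad \hbox{for all } x,y_1,\ldots,y_n \in \CC^4.
\end{equation}
Our term order is that of \cite{PST}, the graded reverse lexicographic order with
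$$ [01]_1 > [02]_1 > [03]_1 > [12]_1 > [13]_1 > [23]_1 > [01]_2 > \,\cdots\, > [23]_n. $$
Of two monomials of equal degree, with common factors cancelled, the one that
contains the smallest variable is the smaller one. Here is the result to be proved.

\begin{theorem}[{\cite[Theorem 3.1]{PST}}]
\label{thm:main}
The $\binom{n+1}{2}$ quadrics $\tr(P_iP_j^*)$, $i \leq j$, and the
$10\binom{n}{3}$ cubics that occur as $3 \times 3$-minors of
$(P_1u,\ldots,P_nu)$, where $u$ is one of the ten vectors $e_a$ and $e_a+e_b$
with $a<b$, form a minimal generating set of $I_n$. The reduced Gr\"obner basis
of $I_n$ has $\binom{n+1}{2}$ quadrics, $12\binom{n}{3}$ cubics,
$4\binom{n+1}{4}$ quartics, and no other elements. All its leading monomials are
squarefree. In particular, the initial ideal of $I_n$ is radical.
\end{theorem}

The minors are counted up to sign. By \eqref{eq:minors}, for each of the ten
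vectors $u$, every nonzero minor on the columns $i<j<k$ equals
$\pm\, u^TP_iP_j^*P_k\,u$. Let $J_n$ be the ideal generated by these cubics and
the quadrics. Substituting the vectors $x \wedge y_i$ gives $P_ix = 0$ and
$x^TP_i = 0$ for all $i$. Since then $P_j^* = xy_j^T - y_jx^T$, both
$\tr(P_iP_j^*)$ and $P_iP_j^*P_k$ become zero. Hence $J_n \subseteq I_n$.

From now on, the letters $\alpha$ and $\omega$ denote index pairs that avoid $0$
and $3$ respectively:
$$ \alpha \in \{12,13,23\}, \qquad \omega \in \{01,02,12\}. $$
The initial ideal will turn out to be the ideal $M_n$ generated by the squarefree
monomials
\begin{align}
& [03]_i[12]_i \quad (\hbox{all } i), \qquad [23]_i[01]_j && (i<j),
\label{eq:M2} \\
& [\alpha]_i[03]_j[\omega]_k, \qquad [23]_i[13]_j[\omega]_k, \qquad
[\alpha]_i[02]_j[01]_k && (i<j<k),
\label{eq:M3} \\
& [\alpha]_i[02]_j[13]_k[\omega]_l && (i<j\leq k<l).
\label{eq:M4}
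\end{align}

\subsection{Leading Terms of Matrix Products}

\begin{lemma}
\label{lem:lead}
Each monomial in \eqref{eq:M2}--\eqref{eq:M4} is the leading monomial of an
element of~$J_n$.
\end{lemma}

\begin{proof}
The monomials \eqref{eq:M2} lead the quadrics $\tr(P_iP_i^*)$ and $\tr(P_iP_j^*)$.

Next let $W = P_iP_j^*P_k$ with $i<j<k$. By \eqref{eq:clifford}, exchanging two
adjacent indices changes the sign of such a product modulo $J_n$. Three exchanges
give $W \equiv -P_kP_j^*P_i = W^T$. The ten cubics $u^TWu$ show that $W_{aa}$ and
$W_{ad}+W_{da}$ lie in $J_n$. So $J_n$ contains every entry
$$ W_{ad} \,\,=\, \sum_{a \neq b,\ b \neq c,\ c \neq d}
(P_i)_{ab}\,(P_j^*)_{bc}\,(P_k)_{cd}. $$
The summands are distinct monomials, up to sign. In \eqref{eq:P}, the variables
increase down each column of $P$ and decrease down each column of $P^*$. We
therefore get the leading term by taking $c$ as large as possible, and then $b$
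as small as possible. This means $(b,c) = (0,3)$ if $a \neq 0$ and $d \neq 3$;
it means $(b,c) = (1,3)$ if $a = 0$ and $d \neq 3$; and it means $(b,c) = (0,2)$
if $a \neq 0$ and $d = 3$. Up to sign, the nonzero entries $(P_i)_{a0}$ are the
three $[\alpha]_i$, and the nonzero entries $(P_k)_{3d}$ are the three
$[\omega]_k$. The three cases thus yield the three families in \eqref{eq:M3}.

Finally, let $C = e_1e_2^T - e_2e_1^T$. This is the matrix $P$ of the constant
vector $e_0 \wedge e_3$. For $i<j\leq k<l$, the relation \eqref{eq:clifford} gives
$$ P_iP_j^*\,C\,P_k^*P_l \,\,=\,\,
\tfrac12 \tr(CP_k^*) \cdot P_iP_j^*P_l \,-\, (P_iP_j^*P_k)\,C^*P_l . $$
All entries on the right lie in $J_n$. For $j=k$ we use here that $P_j^*P_j$ has
entries in $J_n$, again by \eqref{eq:clifford}. The entry on the left in position
$(a,d)$ is
\begin{equation}
\label{eq:quartic}
(P_iP_j^*)_{a1}\,(P_k^*P_l)_{2d} \,\,-\,\, (P_iP_j^*)_{a2}\,(P_k^*P_l)_{1d}.
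\end{equation}
Take $a \neq 0$ and $d \neq 3$, so that $(P_i)_{a0} = \pm[\alpha]_i$ and
$(P_l)_{3d} = \pm[\omega]_l$. By the same monotonicity of the columns, the leading
term has summation index $0$ in the two entries of $P_iP_j^*$, and $3$ in the two
entries of $P_k^*P_l$. Hence the two products in \eqref{eq:quartic} are led by
$[\alpha]_i[01]_j[23]_k[\omega]_l$ and $[\alpha]_i[02]_j[13]_k[\omega]_l$.
The second is larger, because $[23]_k$ is smaller than $[02]_j$ and $[13]_k$.
This yields \eqref{eq:M4}.
\end{proof}

\begin{example} \rm
Call four lines $p,q,r,s$ and let $(a,d) = (3,1)$. Then \eqref{eq:quartic} reads
$$ (\underline{p_{12}q_{02}} - p_{02}q_{12})
(\underline{r_{13}s_{02}} - r_{12}s_{03} - r_{01}s_{23})
\,-\, (p_{12}q_{01} - p_{01}q_{12})(r_{23}s_{02} - r_{02}s_{23}). $$
Its vanishing says that the points $p \cap q$ and $r \cap s$ have the same ratio
$x_1 : x_2$. Setting $r=q$ gives one of the four quartics for three lines.
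\hfill $\diamondsuit$
\end{example}

\subsection{Chains of Coordinate Subspaces}

A {\em chain} is a triple of integers $\sigma = (\sigma_1,\sigma_2,\sigma_3)$ with
$1 \leq \sigma_1 \leq \sigma_2 \leq \sigma_3 \leq n$. We picture a walk from $e_0$
to $e_3$ that steps from $e_{a-1}$ to $e_a$ at time $\sigma_a$. At time $i$ it
visits $e_{b_i},\ldots,e_{c_i}$, where
$$ b_i \,=\, \#\{a : \sigma_a < i\} \qquad \hbox{and} \qquad
c_i \,=\, \#\{a : \sigma_a \leq i\}. $$
Asking the $i$-th line to meet the span of these points defines the variety
$$ X_\sigma \,\,=\,\, X_{b_1c_1} \times X_{b_2c_2} \times \cdots \times X_{b_nc_n}. $$
The ideal of a product of affine varieties is generated by the ideals of the
factors, which we listed in \eqref{eq:table}. These generators have pairwise
coprime leading monomials, so they form a Gr\"obner basis. The initial ideal
$N_\sigma$ of $X_\sigma$ is therefore generated by the variables and the underlined
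monomials in \eqref{eq:table}, taken for each of the $n$ factors.

\begin{lemma}
\label{lem:limit}
Every nonzero $f \in I_n$ has a term that lies in $N_\sigma$ for all chains $\sigma$.
\end{lemma}

\begin{proof}
Give $[ab]_i$ the weight $i(a+b)$. Let $f_0$ be the sum of the terms of $f$ of
lowest weight, and let $w$ be that weight. We claim that $f_0$ vanishes on every
$X_\sigma$. The leading term of $f_0$ is then the term we seek.

Fix $\sigma$, scalars $z_1,z_2,z_3 \in \CC^*$ and vectors
$y_1,\ldots,y_n \in \CC^4$. For $t \in \CC^*$ put
$$ D \,=\, {\rm diag}(1,t,t^2,t^3), \qquad
x \,=\, \bigl(\,1,\ z_1t^{\sigma_1},\ z_1z_2\,t^{\sigma_1+\sigma_2},\
z_1z_2z_3\,t^{\sigma_1+\sigma_2+\sigma_3}\bigr)^T . $$
In the vector $D^{-i}x$, the ratio of coordinate $a$ to coordinate $a-1$ is
$z_a t^{\sigma_a-i}$. This exponent is negative for $a \leq b_i$, zero for
$b_i < a \leq c_i$, and positive for $a > c_i$. Let $\xi_i(t)$ be the multiple of
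$D^{-i}x$ whose coordinate $b_i$ equals $1$. Then $\xi_i(t)$ is polynomial in $t$, and
\begin{equation}
\label{eq:xi}
\xi_i(0) \,\,=\,\, e_{b_i} + z_{b_i+1}\,e_{b_i+1} + \cdots +
(z_{b_i+1}\cdots z_{c_i})\,e_{c_i}.
\end{equation}
Each $D^i\xi_i(t)$ is a multiple of $x$, and $D^i$ scales the Pl\"ucker coordinate
$p_{ab}$ by $t^{i(a+b)}$. From \eqref{eq:param} we obtain
\begin{align*}
0 \,\,&=\,\, t^{-w} f\bigl(D\xi_1(t) \wedge Dy_1,\,\ldots,\,
D^n\xi_n(t) \wedge D^ny_n\bigr) \\
&=\,\, f_0\bigl(\xi_1(0) \wedge y_1,\,\ldots,\,\xi_n(0) \wedge y_n\bigr)
\,+\, t \cdot (\hbox{a polynomial in } t).
\end{align*}
So the constant term is zero. The parameter $z_a$ appears in \eqref{eq:xi} only
for $i = \sigma_a$. Hence, up to scalars that can be moved into the $y_i$, the
tuples $(\xi_1(0),\ldots,\xi_n(0))$ fill a dense subset of
$E_{b_1c_1} \times \cdots \times E_{b_nc_n}$. It follows that $f_0$ vanishes on
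$X_\sigma$.
\end{proof}

The next lemma builds a chain greedily from a given monomial.

\begin{lemma}
\label{lem:chain}
For every monomial $m \notin M_n$ there is a chain $\sigma$ with
$m \notin N_\sigma$.
\end{lemma}

\begin{proof}
No product $[03]_h[12]_h$ divides $m$, so we may ignore these generators of
$N_\sigma$. Let $i$ be the first index such that some $[\alpha]_i$ divides $m$,
with $i=n$ if there is none. Let $l$ be the last index such that some
$[\omega]_l$ divides $m$, with $l=1$ if there is none.

If $l \leq i$ then we take $\sigma = (i,i,i)$. The remaining generators of
$N_\sigma$ are the $[\alpha]_h$ with $h<i$ and the $[\omega]_h$ with $h>i$, and
none of them divides $m$.

Now suppose $i<l$. Then $m$ is divisible by a product $[\alpha]_i[\omega]_l$.
Let $j$ be the first index with $i \leq j < l$ such that
\begin{equation}
\label{eq:step}
[23]_j \hbox{ divides } m, \qquad \hbox{or} \qquad
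j>i \hbox{ and } [02]_j \hbox{ divides } m,
\end{equation}
with $j=l$ if there is none. We take $\sigma = (i,j,l)$. According to
\eqref{eq:table}, the remaining generators of $N_\sigma$ fall into four groups:
\begin{itemize}
\item[(a)] all $[\alpha]_h$ with $h<i$, and all $[\omega]_h$ with $h>l$;
\item[(b)] $[23]_h$ for $i \leq h<j$, and $[02]_h$ for $i<h<j$;
\item[(c)] $[03]_h$ for $i<h<l$, and $[02]_j[13]_j$ if $i<j<l$;
\item[(d)] $[01]_k$ for $j<k \leq l$, and $[13]_k$ for $j<k<l$.
\end{itemize}
Nothing in (a) or (b) divides $m$, by the choice of $i,l$ and $j$. Nothing in (c)
divides $m$, since its product with $[\alpha]_i[\omega]_l$ would also divide $m$,
and that product lies in $M_n$. Suppose a variable in (d) divides $m$. Then $m$
has the factor $[01]_k$ or $[13]_k[\omega]_l$. Moreover $j<l$, so \eqref{eq:step}
holds, and $m$ has the factor $[23]_j$ or $[\alpha]_i[02]_j$. These two factors
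are coprime, and each of their four possible products appears in
\eqref{eq:M2}--\eqref{eq:M4}. This contradicts $m \notin M_n$.
\end{proof}

\subsection{Gr\"obner Basis and Minimal Generators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Divide any $f \in I_n$ by the elements of $J_n$ found in Lemma \ref{lem:lead}.
The remainder lies in $I_n$ and has no term in $M_n$. But Lemmas \ref{lem:limit}
and \ref{lem:chain} show that every nonzero element of $I_n$ has a term in $M_n$.
So the remainder is zero. We conclude that $I_n = J_n$ and that the initial ideal
of $I_n$ is $M_n$.

The leading monomials of the reduced Gr\"obner basis are the minimal generators
of $M_n$. These are squarefree, and we now count them. There are
$\binom{n+1}{2}$ quadrics in \eqref{eq:M2}. For each triple $i<j<k$, exactly one
cubic in each family of \eqref{eq:M3} is a multiple of a quadric, namely of
$[23]_i[01]_k$. This leaves $8+2+2 = 12$ cubics. A quartic \eqref{eq:M4} with
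$\alpha = 23$ or $\omega = 01$ is a multiple of a cubic in \eqref{eq:M3}. The other
four quartics are minimal generators: they avoid the pairs $01$, $03$ and $23$,
while every monomial in \eqref{eq:M2} and \eqref{eq:M3} uses one of these. The
number of index tuples $i<j\leq k<l$ is
$\binom{n}{4}+\binom{n}{3} = \binom{n+1}{4}$.

It remains to show that no generator of $J_n$ can be omitted. No quadric can,
because their degrees in $\ZZ^n$ are distinct. Fix $i<j<k$, and consider the forms
in $I_n$ that are trilinear in these three lines. The dimension of this space is
the number of trilinear monomials in $M_n$. The quadrics $[23]_i[01]_j$,
$[23]_i[01]_k$ and $[23]_j[01]_k$ have six trilinear multiples each, and only
$[23]_i[01]_j[01]_k$ and $[23]_i[23]_j[01]_k$ arise twice. Together with the $12$
minimal cubics, this gives dimension $16+12 = 28$. The space is spanned by $18$
products of a variable with a quadric and by the $10$ cubics $u^TP_iP_j^*P_k\,u$.
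These $28$ forms are therefore linearly independent, and so every cubic is needed.
\end{proof}

\section{Components and Multidegree}
\label{sec4}

Our lemmas also decompose the initial ideal. As a consequence we recover the
multidegree of $V_n$, which was conjectured in \cite[equation (11)]{PST}, proved in
\cite{EK}, and derived again in~\cite{HMPS}. We write $t_i$ for the class of a
hyperplane in the $i$-th copy of $\PP^5$.

\begin{corollary}
\label{cor:multidegree}
The ideal $M_n$ is the intersection of the $N_\sigma$ over all chains $\sigma$, and
$$ [V_n] \,\,=\,\, (t_1 \cdots t_n)^3 \,\Bigl(\, 4\sum_{i \neq j} t_i^{-2}t_j^{-1}
\,+\, 8 \sum_{i<j<k} t_i^{-1}t_j^{-1}t_k^{-1} \Bigr). $$
\end{corollary}

\begin{proof}
The monomials outside $\bigcap_\sigma N_\sigma$ are linearly independent modulo
$I_n$, by Lemma~\ref{lem:limit}. By Lemma \ref{lem:chain}, they include the
monomials outside $M_n$, which already form a basis modulo $I_n$. Hence the two
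monomial ideals agree.

The multidegree is unchanged on passing to an initial ideal, and it is additive
over top-dimensional components \cite[Section 8.5]{MS}. By \eqref{eq:table}, the
$i$-th factor of $V(N_\sigma) \subset (\PP^5)^n$ is one $\PP^2$ if $i$ does not
occur in $\sigma$, two copies of $\PP^3$ if $i$ occurs once, and two copies of
$\PP^4$ otherwise. Its class is $t_i^3$, $2t_i^2$ or $2t_i$ respectively. Constant
chains give dimension $2n+2$ and do not contribute. All other chains give
dimension $2n+3$. No two of these share a component, since the dimensions of the
factors determine $\sigma$. Summing over them gives the formula.
\end{proof}

\begin{example} \rm
Take $n=4$ and $\sigma = (1,2,3)$. On $X_\sigma$, the lines $p,q,r$ meet the three
edges of the path $e_0,e_1,e_2,e_3$ in turn, and the line $s$ passes through $e_3$.
We have
$$ N_\sigma \,\,=\,\, \langle\, p_{23},\ p_{03}p_{12},\ \ q_{03},\ q_{02}q_{13},\ \
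r_{01},\ r_{03}r_{12},\ \ s_{01},\ s_{02},\ s_{12} \,\rangle . $$
Its minimal primes are the eight components of $M_4$ that appear in
\cite[Example 3.3]{PST} for the term $8\,t_1^2t_2^2t_3^2t_4^3$.
\hfill $\diamondsuit$
\end{example}

\begin{small}
\begin{thebibliography}{10}
\setlength{\itemsep}{0mm}

\bibitem{AST} C.~Aholt, B.~Sturmfels and R.~Thomas:
{\em A Hilbert scheme in computer vision},
Canadian Journal of Mathematics {\bf 65} (2013) 961--988.

\bibitem{CS} D.~Cartwright and B.~Sturmfels:
{\em The Hilbert scheme of the diagonal in a product of projective spaces},
International Mathematics Research Notices (2010), {\tt arXiv:0901.0212}.

\bibitem{CLO} D.~Cox, J.~Little and D.~O'Shea:
{\em Ideals, Varieties and Algorithms}, Springer, New York, 2007.

\bibitem{EK} L.~Escobar and A.~Knutson:
{\em The multidegree of the multi-image variety},
in Combinatorial Algebraic Geometry, Springer, 2017, {\tt arXiv:1701.03852}.

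\bibitem{HJPS} M.~Hochster, J.~Jeffries, V.~Pandey and A.K.~Singh:
{\em When are the natural embeddings of classical invariant rings pure?},
{\tt arXiv:2210.09351}.

\bibitem{HMPS} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels:
{\em Varieties of lines in 3-space}, {\tt arXiv:2511.21333}.

\bibitem{KM} A.~Knutson and E.~Miller:
{\em Gr\"obner geometry of Schubert polynomials},
Annals of Mathematics {\bf 161} (2005) 1245--1318.

\bibitem{KS} H.~Kraft and G.W.~Schwarz:
{\em Representations with a reduced null cone}, {\tt arXiv:1112.3634}.

\bibitem{MS} E.~Miller and B.~Sturmfels:
{\em Combinatorial Commutative Algebra},
Graduate Texts in Mathematics {\bf 227}, Springer, New York, 2004.

\bibitem{PST} J.~Ponce, B.~Sturmfels and M.~Trager:
{\em Congruences and concurrent lines in multi-view geometry},
Advances in Applied Mathematics {\bf 88} (2017) 62--91, {\tt arXiv:1608.05924}.

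\end{thebibliography}
\end{small}

\end{document}
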